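# A short proof of the oscillation theorem for fractional Schrödinger operators, and its sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hur, Johnson and Martin proved that the $n$-th eigenfunction of $(-d^2/dx^2)^{\alpha/2}+V$ on the line changes sign at most $2(n-1)$ times. We give a short, self-contained proof. It consists of one integration by parts, one completed square, and a count of leftmost and rightmost points. It needs no trace theorem, no variational principle in the half-plane, and no induction on partitions. We also show that $2(n-1)$ is attained for every $n\ge2$ and every $0<\alpha<2$.

## 1. Introduction

Fix $0<\alpha<2$ and a real $V\in L^\infty(\mathbb R)$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of real $L^2(\mathbb R)$. Let $\Lambda$ be the Fourier multiplier $|\xi|^\alpha$. Then $H=\Lambda+V$ is self-adjoint on
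$$\mathcal D=\{\psi\in L^2:\ |\xi|^\alpha\hat\psi\in L^2\}.$$
The number of *sign changes* of a continuous function $\phi$ is the supremum of all $m$ for which there are points $x_0<\dots<x_m$ with $\phi(x_{i-1})\phi(x_i)<0$ for $1\le i\le m$.

**Theorem 1.** *Let $\phi$ be a continuous real eigenfunction, $H\phi=\lambda\phi$. Suppose that the spectrum of $H$ in $(-\infty,\lambda)$ consists of $k<\infty$ eigenvalues, counted with multiplicity. Then $\phi$ has at most $2k$ sign changes.*

If $\lambda=\lambda_n$ is the $n$-th eigenvalue below the essential spectrum, then $k\le n-1$. So Theorem 1 gives the main theorem of Hur, Johnson and Martin [HJM, Theorem 4.1] in full, including their convention that a repeated eigenvalue receives its lowest index. Their eigenfunctions lie in $\mathcal D$, because $\Lambda\phi=(\lambda-V)\phi\in L^2$.

**Theorem 2.** *For every $0<\alpha<2$ and $n\ge2$ there is a bounded, compactly supported $V\le0$ such that $\lambda_n<0=\min\sigma_{\rm ess}(H)$ and an eigenfunction for $\lambda_n$ has exactly $2(n-1)$ sign changes.*

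### Earlier work

Alessandrini and Magnanini [AM] proved related nodal bounds for planar Steklov problems. Bañuelos and Kulczycki [BK] obtained the bound $2n-2$ for $\alpha=1$ on an interval, with no potential.

Frank and Lenzmann [FL] used the Caffarelli–Silvestre extension [CS] to prove a Courant nodal domain theorem in the half-plane, and deduced the case $n=2$ of the oscillation bound. The proof in [HJM] quotes that Courant theorem and adds an induction on noncrossing partitions.

Kwaśnicki and Mucha [KM] extended the Courant theorem to a class of complete Bernstein functions of the Laplacian, with confining potentials. They observe that a simple geometric argument then gives the bound on the line. Most of the work in the known proofs is therefore analytic.

Hur, Johnson and Martin suggested that their bound is not sharp and asked for a tight one. For $\alpha=1$ on an interval, Andrews and Chen [AC] found a potential whose second eigenfunction changes sign twice. On an interval with no potential, Zhang [Z] proved that the $n$-th eigenfunction has exactly $n-1$ zeros.

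### What is new

Like the earlier proofs, ours extends $\phi$ to the half-plane and cuts the extension along its zero set, following Courant. The main change is in what happens next.

The earlier proofs insert the boundary value $f$ of the cut function into the quadratic form of $H$. For this they must show that $f$ lies in the form domain, bound its form by the half-plane energy with the sharp constant, and identify the case of equality.

We instead apply the resolvent to $f$, which only requires $f\in L^2$. The single identity (5) below then replaces all of these steps.

| In [FL] and [HJM] | Here |
|---|---|
| Completed weighted Sobolev spaces and their traces | Not used |
| Sharp trace inequality, its equality case, and the variational principle in the half-plane | The completed square (5) |
| Unique continuation for the extension equation | A nonzero analytic function of one variable has isolated zeros |
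| Induction on monochromatic noncrossing partitions | A direct count of leftmost and rightmost points |

The individual tools are classical. The formula for the extension is that of Stinga and Torrea [ST], and the final count is the bound for Davenport–Schinzel sequences of order two [DS]. Both are proved below. To my knowledge, the proof through (5) and Theorem 2 are new.

Sections 2 and 3 contain the whole proof of Theorem 1 and quote no result from the papers above. Section 4 proves Theorem 2.

## 2. Green's formula

Adding a constant to $V$ and $\lambda$, we assume in Sections 2 and 3 that $V\ge1$. Then $H\ge1$ and $\lambda\ge1$.

For $0<\sigma<1$ and $r\ge0$ put
$$M_\sigma(r)=\int_0^\infty e^{-t-r^2/(4t)}\,t^{\sigma-1}\,dt .$$
This function is positive and continuous. It is $O(e^{-r/2})$, because $t/2+r^2/(4t)\ge r/2$. For $r>0$, differentiating and substituting $t\mapsto r^2/(4t)$ gives $M_\sigma'=-(r/2)^{2\sigma-1}M_{1-\sigma}$. With $s=\alpha/2$, the functions $p=M_s/\Gamma(s)$ and $q=2^{1-\alpha}M_{1-s}/\Gamma(s)$ therefore satisfy
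$$p(0)=1,\qquad p'=-r^{\alpha-1}q,\qquad q'=-r^{1-\alpha}p. \tag{1}$$

Let $\Pi=\mathbb R\times[0,\infty)$. For a function $w$ on $\Pi$, write $w(y)$ for the slice $w(\cdot,y)$. Define the extension $U=E\psi$ of $\psi\in\mathcal D$ by
$$\widehat{U(y)}(\xi)=p(y|\xi|)\,\hat\psi(\xi).$$
It has two elementary properties.

**(A)** *If $\psi\ne0$ and $y>0$, the zeros of $U(y)$ are isolated.*

Indeed, $U(y)$ is real analytic because $p$ decays exponentially, and it is nonzero because $p>0$.

**(B)** *If $\psi$ is continuous, then $U$ is continuous on $\Pi$.*

Indeed, inverting the Gaussians in the definition of $p$ gives $U(y)=P_y*\psi$, where $P_y(x)=C_\alpha y^\alpha(x^2+y^2)^{-(1+\alpha)/2}$. This kernel is positive and has integral $p(0)=1$. Outside any neighbourhood of $0$, it tends to zero in both $L^1$ and $L^2$ as $y\to0$. So the usual approximate identity argument applies to continuous $\psi\in L^2$.

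Call a function $w$ on $\Pi$ *admissible* if

- $w$ is locally Lipschitz in $y>0$, and $\iint_\Pi y^{1-\alpha}|\nabla w|^2<\infty$;
- the slices $w(y)$ are bounded in $L^2$, and $w(y)\to w(0)$ weakly in $L^2$ as $y\to0$.

For admissible $v$ and $w$ set
$$[v,w]=\frac1{q(0)}\iint_\Pi y^{1-\alpha}\,\nabla v\cdot\nabla w+\langle Vv(0),w(0)\rangle .$$
Clearly $[w,w]\ge0$. If $[w,w]=0$, then $w$ is constant in $y>0$, and the constant is zero because the slices are in $L^2$.

**Lemma.** *If $\psi\in\mathcal D$, then $E\psi$ is admissible, and for every admissible $w$,*
$$[E\psi,w]=\langle H\psi,w(0)\rangle. \tag{2}$$

*Proof.* Let $U=E\psi$ and $F=-y^{1-\alpha}\partial_yU$. By (1),
$$\widehat{F(y)}=q(y|\xi|)\,\widehat{\Lambda\psi},\qquad \partial_yF=y^{1-\alpha}\partial_x^2U .$$
The slices $U(y)$ are bounded in $L^2$. Dominated convergence gives the following limits in $L^2$: $U(y)\to\psi$ and $F(y)\to q(0)\Lambda\psi$ as $y\to0$, and $F(y)\to0$ as $y\to\infty$.

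Consider a strip $S=\mathbb R\times(a,b)$ with $0<a<b<\infty$. By the decay of $p$ and $q$, the functions $U$, $\partial_xU$ and $F$ are $C^1$ in $y>0$, and they and their gradients lie in $L^2(S)$. If $w$ is admissible, or if $w=U$, integration by parts in $x$ gives
$$\iint_S y^{1-\alpha}\nabla U\cdot\nabla w=-\iint_S\partial_y(Fw)=\langle F(a),w(a)\rangle-\langle F(b),w(b)\rangle .$$
As $a\to0$ and $b\to\infty$, the right side tends to $q(0)\langle\Lambda\psi,w(0)\rangle$. The case $w=U$ shows that $U$ is admissible. The general case then gives (2). ∎

## 3. Proof of Theorem 1

Let $u=E\phi$, which is continuous on $\Pi$ by (B). By a *domain* we mean a connected component of $\{z\in\Pi:u(z)\ne0\}$. Each domain is relatively open in $\Pi$ and path connected, and $u$ has one sign on it.

### Step 1. Completing the square

Let $c$ be a finite linear combination of indicator functions of domains. We first check that $cu$ is admissible.

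It is continuous on $\Pi$, since $c$ is bounded and is locally constant where $u\neq0$. If $c(z)\ne c(z')$, the segment from $z$ to $z'$ contains a zero $z''$ of $u$, so
$$|(cu)(z)-(cu)(z')|\le\|c\|_\infty\bigl(|u(z)-u(z'')|+|u(z'')-u(z')|\bigr).$$
Hence $cu$ is locally Lipschitz in $y>0$. By (A) the zero set of $u$ has measure zero, so $\nabla(cu)=c\nabla u$ almost everywhere, and the energy integral is finite. The slices of $cu$ are bounded in $L^2$. As $y\to0$ they converge locally uniformly, hence weakly, to $f:=c(\cdot,0)\,\phi$.

The same applies to $c^2u$. Comparing integrands and then using (2), we get
$$[cu,cu]=[u,c^2u]=\lambda\|f\|^2. \tag{3}$$
Now put $\psi=\lambda H^{-1}f\in\mathcal D$. By (2) again,
$$[E\psi,cu]=\lambda\|f\|^2,\qquad [E\psi,E\psi]=\lambda\langle f,\psi\rangle. \tag{4}$$
Together, (3) and (4) give
$$\boxed{\ [cu-E\psi,\ cu-E\psi]=\lambda\bigl(\langle f,\lambda H^{-1}f\rangle-\|f\|^2\bigr).\ } \tag{5}$$

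### Step 2. At most $k+1$ domains meet the real axis

Suppose that distinct domains $D_0,\dots,D_{k+1}$ meet the axis. Choose
$$c=\sum_{j=1}^{k+1}c_j\mathbf 1_{D_j}\neq0$$
so that $f$ is orthogonal to all eigenfunctions with eigenvalue below $\lambda$. This is possible because there are $k$ linear conditions on $k+1$ unknowns. Since every $D_j$ meets the axis, $f\ne0$, and so $\psi\ne0$.

The function $f$ lies in the spectral subspace of $H$ for $[\lambda,\infty)$, so $\|\lambda H^{-1}f\|\le\|f\|$. The right side of (5) is thus at most zero, which forces $E\psi=cu$ in $y>0$. But $cu$ vanishes on $D_0$, and $D_0$ contains a horizontal segment at positive height. This contradicts (A).

### Step 3. Counting

We use the standard *crossing fact*: if $t_1<t_2<t_3<t_4$ are points of the axis, then a path in $\Pi$ from $t_1$ to $t_3$ meets every path in $\Pi$ from $t_2$ to $t_4$. A proof is recalled below.

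Let $\phi$ alternate in sign at $x_0<\dots<x_m$. These points lie in $d\le k+1$ domains. Call one of them *first* if it is the leftmost of these points in its domain, and *last* if it is the rightmost.

For each $1\le i\le m$, either $x_{i-1}$ is last or $x_i$ is first. Otherwise, since $x_{i-1}$ and $x_i$ lie in different domains, there would be points
$$x_h<x_{i-1}<x_i<x_j$$
with $x_h$ in the domain of $x_i$ and $x_j$ in the domain of $x_{i-1}$. Paths inside these two disjoint domains would violate the crossing fact.

There are $d-1$ last points other than $x_m$, and $d-1$ first points other than $x_0$. Hence
$$m\le2(d-1)\le2k. \qquad∎$$

*Proof of the crossing fact.* Regard $\Pi$ as a subset of $\mathbb C$. Let $\gamma$ run from $t_1$ to $t_3$, let $\eta$ run from $t_2$ to $t_4$, and put $Z(\sigma,\tau)=\eta(\tau)-\gamma(\sigma)$ on $[0,1]^2$. If the paths were disjoint, $Z$ would have a continuous argument on the square.

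At the corners $(0,0),(0,1),(1,1),(1,0)$, the values of $Z$ are real with signs $+,+,+,-$. Also $\operatorname{Im}Z\ge0$ when $\sigma\in\{0,1\}$, and $\operatorname{Im}Z\le0$ when $\tau\in\{0,1\}$. Going round the corners in that order, the argument therefore changes by $0,0,\pi,\pi$. The total is not zero, a contradiction. ∎

## 4. Sharpness: proof of Theorem 2

Let $G$ be the convolution kernel of $(\Lambda+1)^{-1}$. We use the following known facts [FLS, Appendix C]: $G$ is even, positive, integrable and decreasing in $|x|$, and $|x|^{1+\alpha}G(x)$ lies between two positive constants for $|x|\ge1$.

As in [AC], the potential consists of widely separated wells. Here we choose the eigenfunction first and read the potential off from it.

**Construction.** Let $k=n-1$ and $R\ge2$. Put $I_j=[jR,jR+1]$ for $0\le j\le2k$. Let $A$ be the union of the $k+1$ intervals with $j$ even, and $B$ the union of the $k$ intervals with $j$ odd. Set
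$$\varepsilon=G(R-1),\qquad \varepsilon'=G(2kR+1),\qquad \delta=\sqrt\varepsilon .$$
Then $G(x-x')$ is at most $\varepsilon$ on $A\times B$, at least $\varepsilon'$ on $A\times A$, and at least $G(1)$ on each $I_j\times I_j$.

As $R\to\infty$, we have $\varepsilon\to0$, while $\varepsilon'/\varepsilon$ stays bounded away from zero. So we can fix $R$ with
$$a:=(k+1)\varepsilon'-k\delta\varepsilon>0,\qquad b:=\delta G(1)-(k+1)\varepsilon>0 .$$

Let $\rho=\mathbf 1_A-\delta\mathbf 1_B$ and $\phi=G*\rho$. Then $\phi\in\mathcal D$ is continuous, with $\phi\ge a$ on $A$ and $\phi\le-b$ on $B$. In particular, $\phi$ has at least $2k$ sign changes.

Define $V=-\rho/\phi$ on $A\cup B$ and $V=0$ elsewhere. This potential is bounded, nonpositive and compactly supported, so $\sigma_{\rm ess}(H)=[0,\infty)$ by Weyl's theorem. Moreover,
$$H\phi=\Lambda\phi-\rho=-\phi .$$

**At most $k$ eigenvalues lie below $-1$.** Given $f\in\mathcal D$, let $g=f/\phi$ on $A\cup B$ and $g=0$ elsewhere, and put $h=-Vf=\rho g$. Expanding
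$$\langle(\Lambda+1)(f-G*h),\,f-G*h\rangle\ge0$$
and then using $\phi=G*\rho$, we obtain
$$
\begin{aligned}
\langle(H+1)f,f\rangle&\ge\langle f,h\rangle-\langle h,G*h\rangle\\
&=\frac12\iint G(x-x')\,\rho(x)\rho(x')\,\bigl(g(x)-g(x')\bigr)^2\,dx\,dx'.
\end{aligned}\tag{6}
$$

Impose $k$ linear conditions on $f$: the mean of $g$ on each $I_j$ with $j$ odd equals its mean on $A$. Subtracting a constant from $g$ does not change the last integral, so in estimating it we may take all these means to be zero. Then:

- $A\times A$ contributes at least $(k+1)\varepsilon'\int_Ag^2$;
- $B\times B$ contributes at least $\delta^2G(1)\int_Bg^2$, keeping only the squares $I_j\times I_j$;
- $A\times B$ and $B\times A$ together contribute at least $-\delta\varepsilon\bigl(k\int_Ag^2+(k+1)\int_Bg^2\bigr)$.

These lower bounds add up to
$$a\int_Ag^2+\delta b\int_Bg^2\ge0 .$$
By (6), the form of $H+1$ is nonnegative on a subspace of $\mathcal D$ of codimension at most $k$. Hence $H$ has at most $k$ eigenvalues below $-1$, counted with multiplicity.

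Since $\phi$ has at least $2k$ sign changes, Theorem 1 shows that there are exactly $k$ such eigenvalues and exactly $2k$ sign changes. Thus $\lambda_n=-1$, and its eigenfunction $\phi$ changes sign exactly $2(n-1)$ times. ∎

## References

[AC] B. Andrews and S. Chen, *Counterexample to the second eigenfunction having one zero for a non-local Schrödinger operator*, arXiv:2507.19016.

[AM] G. Alessandrini and R. Magnanini, *Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions*, SIAM J. Math. Anal. 25 (1994), 1259–1268.

[BK] R. Bañuelos and T. Kulczycki, *The Cauchy process and the Steklov problem*, J. Funct. Anal. 211 (2004), 355–423.

[CS] L. Caffarelli and L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. Partial Differential Equations 32 (2007), 1245–1260.

[DS] H. Davenport and A. Schinzel, *A combinatorial problem connected with differential equations*, Amer. J. Math. 87 (1965), 684–694.

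[FL] R. L. Frank and E. Lenzmann, *Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$*, Acta Math. 210 (2013), 261–318; arXiv:1009.4042.

[FLS] R. L. Frank, E. Lenzmann and L. Silvestre, *Uniqueness of radial solutions for the fractional Laplacian*, Comm. Pure Appl. Math. 69 (2016), 1671–1726; arXiv:1302.2652.

[HJM] V. M. Hur, M. A. Johnson and J. L. Martin, *Oscillation estimates of eigenfunctions via the combinatorics of noncrossing partitions*, Discrete Analysis 2017:13, 20 pp.

[KM] M. Kwaśnicki and J. Mucha, *Extension technique for complete Bernstein functions of the Laplace operator*, J. Evol. Equ. 18 (2018), 1341–1379; arXiv:1707.02475.

[ST] P. R. Stinga and J. L. Torrea, *Extension problem and Harnack's inequality for some fractional operators*, Comm. Partial Differential Equations 35 (2010), 2092–2122.

[Z] C. Zhang, *Eigenvalues and eigenfunctions of the fractional Laplacian on the interval*, arXiv:2608.23457.
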